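\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\bbeta}{{\boldsymbol\beta}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Simultaneous approximation of even beta values]{Simultaneous approximation\\of even beta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every large integer $q$, at least one of the six numbers $q\beta(2i)$, $i=1,\dots,6$, is farther than $q^{-2.99}$ from the nearest integer, where $\beta$ is Dirichlet's beta function. We also give effective bounds for approximation of these numbers by elements of a quadratic field, and for blocks of even beta values that begin at an arbitrary place.
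\end{abstract}

\maketitle

\section{Introduction}

This note is about Diophantine approximation of the numbers
$$
\beta(s)=\sum_{k=0}^\infty\frac{(-1)^k}{(2k+1)^s},\qquad s=2,4,6,\dots,
$$
the first of which is Catalan's constant. Rivoal and Zudilin \cite{RZ} showed that one of $\beta(2),\beta(4),\dots,\beta(14)$ is irrational. Zudilin \cite{Zu19} shortened the list to the six numbers $\beta(2),\dots,\beta(12)$, and Lai and Zhou \cite{LZ} to five. In 2026 the irrationality of $\beta(2)$ itself was proved in the preprint \cite{OAI}. According to \cite[Input~4.4 and Lemma~4.5]{Xi}, a later formal development by OpenAI establishes the algebraic independence of all even beta values.

These statements are qualitative: they do not say how close to rational the numbers can be. Here we answer that question for Zudilin's six numbers, without using any of the results above. Write $\|x\|$ for the distance from $x$ to $\Z$.

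\begin{theorem}\label{th1}
There is an effectively computable $q_0$ such that
$$
\max_{1\le i\le6}\|q\beta(2i)\|>q^{-2.99}\qquad\text{for all integers } q\ge q_0.
$$
\end{theorem}

For a vector $\bxi$ with coordinates in a number field $K$, let $H_K(\bxi)=\prod_v\max(1,\max_i|\xi_i|_v)$ be its Weil height relative to $K$. Thus $H_\Q(\bxi)$ is the maximum of the least common denominator and the absolute values of the numerators.

\begin{theorem}\label{th2}
There is an effectively computable $H_0$ with the following property. If $K\subset\mathbb C$ is any quadratic field, $H\ge H_0$, and $\bxi\in K^6$ satisfies $H_K(\bxi)\le H$, then
$$
\max_{1\le i\le6}|\beta(2i)-\xi_i|>H^{-400}.
$$
\end{theorem}

For even $s<s'$, let $\mu(s,s')$ be the infimum of those $\mu$ for which
$$
\max(\|q\beta(s)\|,\|q\beta(s+2)\|,\dots,\|q\beta(s')\|)>q^{1-\mu}
$$
holds for all large $q$. Theorem~\ref{th1} gives $\mu(2,12)\le3.99$. At the price of a larger exponent we can use fewer numbers, or leave Catalan's constant out.

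\begin{theorem}\label{th3}
We have the effective bounds
$$
\mu(2,4)<33,\quad \mu(2,8)<7.1,\quad\mu(2,10)<5.4,\quad\mu(4,18)<43,
$$
and $\mu(s,8s-10)<13$ for every even $s\ge2$. Moreover, $\mu(s,s')\to1$ as $s'/s\to\infty$.
\end{theorem}

We know of no earlier explicit bounds for these exponents. Linear forms such as those in \cite{Zu19,LZ} can be used to bound some of them, but the margin there is thin: in \cite{Zu19} the exponent of decay is $100.74$, against $100.23$ for the denominators. The limit $1$ in Theorem~\ref{th3} is best possible. On the other hand, one expects that $\mu(2,12)=7/6$ and that each $\beta(2i)$ has irrationality exponent~$2$. We prove neither, and we obtain no bound for an individual beta value.

We replace linear forms by Hankel determinants. This approach goes back to \cite{Zu17}, and the kind of determinant used here comes from Fauzan's proof \cite{Fa} of the irrationality of $\zeta(5)$; see \cite{FLSZ} for further developments and \cite{Fa,NG} for irrationality exponents. The closest work is Davidson's \cite{Da} on blocks of odd zeta values. It also uses multiple poles, sums of derivatives, integer-valued polynomials, contour estimates, and a difference equation for nonvanishing.

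Section~\ref{s2} sets up the determinants and applies them in a case where everything has a closed form. This already gives $\mu(2,12)<4.58$ and most of Theorem~\ref{th3}. Section~\ref{s3} exploits the alternation of signs in the series and completes the proofs.

\section{The construction}\label{s2}

Fix odd integers $m\ge1$ and $r\ge3m$, and rational numbers $b\in[\frac12,1]$ and $\delta\in(-\frac r2,\frac r2)$. Put $\eta=\frac r2+\delta$. The integer $n$ runs through the large multiples of a fixed integer, chosen so that $\eta n$ is an integer and $M=bn$ is even. We write $N=rn$, $u=t^2$ and
$$
D(u)=\prod_{k=1}^n(u-k^2)^r,\qquad V=\prod_{1\le k<l\le n}(l^2-k^2)^{r^2}.
$$
All error terms below are effective and depend only on the fixed parameters.

For a rational function $F(t)$ without poles at half-integers, define
$$
L(F)=\sum_{\nu=M}^\infty(-1)^\nu\frac{F^{(m-1)}(\nu+\frac12)}{(m-1)!},
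$$
the series being summed in Abel's sense. Then
\begin{equation}\label{tele}
L\bigl(F(t)+F(t+1)\bigr)=\frac{F^{(m-1)}(M+\frac12)}{(m-1)!}.
\end{equation}
On polynomials, $L$ is computed from the Abel sums
\begin{equation}\label{euler}
\sum_{\nu\ge0}(-1)^\nu\binom\nu i=\frac{(-1)^i}{2^{i+1}},\qquad
\sum_{\nu\ge0}(-1)^\nu(2\nu+1)^i\in\tfrac12\Z,
\end{equation}
the second of which is half an Euler number. The space $D^{-1}\mathbb C[u]$ is spanned by $\mathbb C[u]$ and the functions $f_{k,e}=(t-k)^{-e}+(-t-k)^{-e}$, where $1\le k\le n$ and $1\le e\le r$. With $s=e+m-1$, shifting the summation gives
\begin{equation}\label{values}
L(f_{k,e})=\binom{s-1}{m-1}\biggl((-1)^k\bigl(1+(-1)^s\bigr)2^s\beta(s)+\sum_\tau\frac{\varepsilon_{k,\tau}}{(\tau-k)^s}\biggr).
\end{equation}
Here $\tau\in\frac12+\Z$ runs over $-M<\tau<\max(M,k)$, and the integers $\varepsilon_{k,\tau}$ do not depend on $e$. So the only beta values that occur are the coordinates of
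$$
\bbeta=\bigl(\beta(m+1),\beta(m+3),\dots,\beta(m+r-2)\bigr).
$$

Let $L_\bxi$ be the functional on $D^{-1}\mathbb C[u]$ obtained by replacing $\bbeta$ with a vector $\bxi=(\xi_s)$ in \eqref{values}. Equivalently,
\begin{equation}\label{pert}
L_\bxi(F)=L(F)+\sum_{k=1}^n(-1)^k\Res_{t=k}F(t)\theta(t-k),
\end{equation}
where $\theta(x)=\sum_s2^{s+1}\binom{s-1}{m-1}(\xi_s-\beta(s))x^{s-m}$ is an odd polynomial. Our determinants are
$$
\Delta_j(\bxi)=\det\bigl(L_\bxi(u^{i+l}/D)\bigr)_{0\le i,l<j},\qquad \Delta_0=1.
$$
Each $\Delta_j$ is a polynomial in $\bxi$ of degree at most $j$ with rational coefficients. We use them in the range
\begin{equation}\label{range}
\eta n-r-m\le j\le\eta n-1.
\end{equation}

\begin{lemma}\label{lem1}
For every complex vector $\bxi$ there is a $j$ in the range \eqref{range} with $\Delta_j(\bxi)\ne0$.
\end{lemma}

\begin{proof}
Put $J=\eta n-1$ and let $j\le J$ be maximal with $\Delta_j(\bxi)\ne0$. There is a monic $Q$ of degree $j$ such that $L_\bxi(u^iQ/D)=0$ for $i<j$. The same then holds for all $i<J$. Indeed, suppose that it first fails at $i<J$. In the basis $1,\dots,u^{j-1},Q,\dots,u^{i-j}Q$ the Gram matrix is block diagonal, and its second block is anti-triangular with nonzero antidiagonal. Hence $\Delta_{i+1}(\bxi)\ne0$, against the choice of $j$.

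Put $\tilde Q(y)=Q(y^2)$ and
$$
g(y)=L\Bigl(\frac{2y}{y^2-u}\Bigr),\qquad
P(y)=2y\,L_\bxi\biggl(\frac{Q(u)D(y^2)-Q(y^2)D(u)}{(y^2-u)D(u)}\biggr).
$$
Then $P$ is an odd polynomial, and $g$ is odd and holomorphic near $\Z$. Applying \eqref{tele} to $F=(y+1-t)^{-1}+(y+t)^{-1}$ we get
$$
g(y)+g(y+1)=\varrho(y):=(y-M+\tfrac12)^{-m}+(y+M+\tfrac12)^{-m}.
$$
The formal series $\hat g(y)=2\sum_{i\ge0}L(u^i)y^{-2i-1}$ satisfies the same equation, for the same reason. Consider the rational function
$$
W(y)=\tilde Q(y+1)P(y)+\tilde Q(y)P(y+1)+\tilde Q(y)\tilde Q(y+1)\varrho(y).
$$

First, $W\ne0$. Otherwise $R=-P/\tilde Q$ satisfies $R(y)+R(y+1)=\varrho(y)$. Take the coefficient of $(y-\nu-\frac12)^{-m}$ in the partial fractions of both sides, multiply by $(-1)^\nu$ and sum over $\nu\in\Z$. This gives $0=-2$.

Second, write the numerator in the definition of $P$ as
$$
Q(u)\bigl(D(y^2)-D(u)\bigr)-D(u)\bigl(Q(y^2)-Q(u)\bigr).
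$$
By the orthogonality of $Q$, the first term contributes a polynomial of degree at most $2N-2J-1$. The second contributes $-\tilde Q\hat g+O(1/y)$. So $P+\tilde Q\hat g=O(y^{2N-2J-1})$, and $W=O(y^{2N-2J+2j-1})$ at infinity.

Third, \eqref{pert} shows that near $y=k$, for $1\le k\le n$,
$$
P(y)=\tilde Q(y)\bigl((-1)^k\theta(y-k)-g(y)\bigr)+O\bigl((y-k)^r\bigr).
$$
Here we use that $\Res_{t=k}F(t)/(y-t)$ is the principal part of $F$ at $k$, evaluated at $y$. By oddness the formula holds for $-n\le k\le-1$ too. Hence $W$ vanishes to order at least $r$ at $2n-2$ integers. As it has at most $2m$ poles, $2N-2r-2m\le2N-2J+2j-1$. Thus $J-j<r+m$.
\end{proof}

Let $\gamma$ be Euler's constant, write $x_+=\max(x,0)$, and put
\begin{multline*}
A=\frac{3r(r+2m)}8+mr\Bigl(2b-\frac12\Bigr)+\frac{m(r-2m)(2b-1)^2}6\\
+\frac{m^2-1}{16}+m\delta+2\gamma\delta^2+4\delta_+^2\log2.
\end{multline*}

\begin{lemma}\label{lem2}
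There is a rational number $\Phi_n>0$ such that $\Phi_n^{-1}\Delta_j\in\Z[\bxi]$ for $j$ in the range \eqref{range}, and
$$
\Phi_n^{-1}\le V^{1/2}\,n^{-2\delta^2n^2}e^{An^2+o(n^2)}.
$$
\end{lemma}

\begin{proof}
Let $\ord_p$ of a polynomial in $\bxi$ be the least order of its coefficients. We bound $w_p=\ord_p\Delta_j+\frac12\ord_pV$ from below.

\smallskip
\emph{Splitting into residue classes.} Let $p>2\sqrt n$. For $0\le c\le(p-1)/2$, let $n_c$ be the number of $k\equiv c\pmod p$ with $1\le|k|\le n$. On polynomials in $u$, define $L_c$ like $L$, keeping only the terms with $\nu+\frac12\equiv\pm c\pmod p$. Signs still alternate along progressions of difference $p$, so \eqref{euler} gives
$$
\ord_pL_c\bigl((u-c^2)^i\bigr)\ge(i-m+1)_+,\qquad \ord_pL_0(u^i)\ge2i-m+1.
$$
Thus $L_c$ extends by continuity to a map $\Z_p[[u-c^2]]\to\Z_p$. This defines $L_c((u-k^2)^{-e})$ for $k\not\equiv\pm c$. For $k\equiv\pm c$, define it as the value of $L_\bxi-\sum_{c'\ne c}L_{c'}$. Then $L_\bxi=\sum_cL_c$ on $D^{-1}\Q[u]$, and our matrix is the sum of the matrices $\mathcal A_c=(L_c(u^{i+l}/D))$. Consequently $\Delta_j$ is a signed sum of products of minors, one of order $h_c$ from each $\mathcal A_c$, with $\sum h_c=j$.

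Put $u=c^2+pz$ if $c\ne0$, and $u=p^2z$ if $c=0$. The poles $k^2$ with $k\equiv\pm c$ become integers $z_k$ that are distinct modulo $p$. The function $(u-k^2)^{-e}$ is an integer combination of the $(2k)^{e'-2e}f_{k,e'}$ with $e'\le e$. Neither $k$ nor any $2(\tau-k)$ in \eqref{values} is divisible by $p^2$. Hence $L_c$ has order at least $1-m$ on every $(z-z_k)^{-e}$, as it has on every $z^l$. Now $p^{rn_c-i}(u-c^2)^i/D$ is a combination of these functions with coefficients in $\Z_p$. Therefore
$$
\ord_pL_c\bigl((u-c^2)^i/D\bigr)\ge i-rn_c-m+1.
$$
The change of basis from $u^i$ to $(u-c^2)^i$ is unimodular. So every minor of $\mathcal A_c$ of order $h$ satisfies
\begin{equation}\label{minor}
\ord_p\ge h(h-rn_c-m).
\end{equation}

\emph{The primes $2\sqrt n<p\le n$.} We have $\sum n_c=n+O(n/p)$ and
$$
\ord_pV=\tfrac12r^2\sum n_c(n_c-1)+O(n^2/p^2).
$$
By \eqref{minor} and the Cauchy--Schwarz inequality,
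\begin{align}
w_p&\ge\min_{(h_c)}\sum_c\Bigl(h_c-\frac{rn_c}2\Bigr)^2-\frac{r^2n}4-mj-O\Bigl(\frac{n^2}{p^2}\Bigr)\notag\\
&\ge\frac{2\delta^2n^2}{p-1}-\Bigl(\frac{r^2}4+m\eta\Bigr)n-O\Bigl(\frac{n^2}{p^2}\Bigr).\label{mid}
\end{align}

\emph{The primes $p>n$.} Now $n_c\le2$, and $\mathcal A_c$ is integral when $n_c=0$. There are $(n-(p-1)/2)_+$ classes with $n_c=2$. By \eqref{minor}, each contributes at least $-(r^2/2+mr+(m^2-1)/4)$ to $w_p$.

The classes with $n_c=1$ are those with $1\le c\le n$ and $n+c<p$. Let $\mathcal T$ be the set of $\tau\equiv c\pmod p$ occurring in \eqref{values} for $k=c$. It contains $c-p/2$ if $p<2(M+c)$, also $c+p/2$ if $p<2(M-c)$, and nothing else. Every $F\in D^{-1}\Z[u]$ has a $p$-integral Laurent expansion at $t=c$. So \eqref{values} gives
$$
L_c(F)\equiv\sum_{\tau\in\mathcal T}\varepsilon_{c,\tau}\frac{F^{(m-1)}(\tau)}{(m-1)!}\pmod{\Z_p[\bxi]}.
$$
The functional on the right has order at least $i-r-m+1$ on $(u-c^2)^i/D$, so its matrix satisfies \eqref{minor}. By the Leibniz rule this matrix has rank at most $m|\mathcal T|$. As $r\ge3m$, all minors of $\mathcal A_c$ have $\ord_p$ at least $0$, $-mr$ or $-mr-m(r-2m)$, according as $|\mathcal T|=0$, $1$ or $2$.

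In the variables $(p/n,c/n)$, the region $n_c=2$ has area $\frac14$. The regions $|\mathcal T|\ge1$ and $|\mathcal T|=2$ have areas $2b-\frac12$ and $(2b-1)^2/6$. By the prime number theorem, our lower bounds for $w_p\log p$ with $p>n$ add up to
\begin{equation}\label{large}
-\Bigl(\frac{r^2}8+\frac{mr}4+\frac{m^2-1}{16}+mr\bigl(2b-\tfrac12\bigr)+\frac{m(r-2m)(2b-1)^2}6+o(1)\Bigr)n^2.
\end{equation}

\emph{The primes $p\le2\sqrt n$.} Represent a function of $x$ by the column of its $N$ Taylor coefficients of orders $e<r$ at the points $k^2$. For a polynomial $Q$, let $\varphi_Q$ be the column with entries $L_\bxi(Q/(u-k^2)^{e+1})$; formally, $\varphi_Q(x)=L_\bxi(Q/(u-x))$. Then
\begin{equation}\label{jets}
V\Delta_j=\pm\det\bigl(1,x,\dots,x^{N-j-1},\varphi_1,\varphi_u,\dots,\varphi_{u^{j-1}}\bigr).
\end{equation}
To see this, apply the linear map $\varphi\mapsto\bigl(\sum_k\Res_{x=k^2}x^l\varphi(x)/D(x)\bigr)_{0\le l<N}$. It sends $\varphi_Q$ to $(L_\bxi(u^lQ/D))_l$. It sends $1,\dots,x^{N-1}$, whose determinant is $\pm V$, to a matrix with zeros above the antidiagonal and ones on it.

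Let $B_i(u)=\prod_{0\le l<i}(u-l^2)/(2i)!$, so that $2B_i(t^2)$ is integer-valued. If $F$ is integer-valued of degree at most $2N$, then so are $F'$ and $(F(t)-F(k))/(t-k)$, for $k\in\Z$, after multiplication by $\operatorname{lcm}(1,\dots,2N)$. Divide $B_i(t^2)$ repeatedly by $t\mp k$ and use \eqref{euler} and \eqref{values}. We find that the columns $B_i$ and $\varphi_1$ have $\ord_p\ge-O(\log_pn)$, and that for odd $p$ so do the columns $\varphi_{B_i}$. Note also that
$$
\sum_{i<a}\ord_p(2i)!=\frac{a^2}{p-1}+O(n\log_pn),\qquad
\ord_pV=\frac{N^2}{p-1}+O(n\log_pn)
$$
for $a\le N$. Passing to the monic basis $(2i)!\,B_i$ in \eqref{jets}, we get for odd $p$
\begin{equation}\label{small}
w_p\ge\frac{(N-j)^2+j^2-N^2/2}{p-1}-O(n\log_pn)=\frac{2\delta^2n^2}{p-1}-O(n\log_pn).
\end{equation}

For $p=2$ substitute $\varphi_{u^i}=x^i\varphi_1+\sum_{l<i}L(u^{i-1-l})x^l$ in \eqref{jets}. Terms with $l<N-j$ can be dropped. If $\delta\le0$ no other terms occur, and the columns $B_i$ and $B_i\varphi_1$ give \eqref{small} again.

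If $\delta>0$, expand by multilinearity. Each resulting determinant has some number $a$ of columns $x^l$ and $N-a$ columns $x^i\varphi_1$. Expressing them in the basis $(2i)!\,B_i$ shows that its order is at least $a^2+(N-a)^2-O(n\log n)\ge N^2/2-O(n\log n)$. Its coefficient is a product of factors $L(u^{i-1-l})$, each of order at least $-2(i-l)$ by \eqref{euler}. In a nonzero term the $i$'s are distinct, the $l$'s are distinct, and all lie in $[N-j,j)$. Hence $\sum(i-l)\le\delta^2n^2$. So \eqref{small} holds for $p=2$ with a loss of $4\delta_+^2n^2$.

Finally, sum \eqref{mid} and \eqref{small} with weights $\log p$ and add \eqref{large}. The error terms in the first two add up to $O(n^{3/2})$. Since $\sum_{p\le n}(\log p)/(p-1)=\log n-\gamma+o(1)$, the total is $2\delta^2n^2\log n-An^2+o(n^2)$.
\end{proof}

We estimate the size of $\Delta_j$ by means of a \emph{test measure} $\sigma$. This is a signed measure of total mass $\delta$, carried by finitely many segments, rays or circles in $\mathbb C$. Put
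$$
U(z)=\int\log|z^2-\zeta^2|\,\d\sigma(\zeta),\qquad I(\sigma)=\int U\,\d\sigma.
$$
We require that $|\sigma|$ have finite energy and finite logarithmic moment, that $U$ be continuous, and that $U(z)-2\delta\log|z|\to0$ at infinity. Choose also a rational $x_0>1$ and a real $\lambda$ such that
\begin{equation}\label{line}
2U(x_0+iy)-\pi|y|\le\lambda\qquad\text{for all } y\in\mathbb R,
\end{equation}
and assume that $x_0n\in\Z$. If $\delta=0$ and $U(x)=0$ for large real $x$, we also allow $x_0=\infty$ with $\lambda=0$. Put
\begin{gather*}
E=\lambda\eta-I(\sigma)-r\int_0^1U(x)\,\d x+m\int_b^{x_0}(2U(x)-\lambda)_+\,\d x,\\
\Lambda=\max_{0\le x\le1}2U(x)-\lambda.
\end{gather*}
For vectors, $|\cdot|$ denotes the maximum norm.

\begin{lemma}\label{lem3}
Uniformly for complex $\bxi$ and for $j$ in the range \eqref{range},
$$
\Phi_n^{-1}|\Delta_j(\bxi)|\le e^{(A+E)n^2+o(n^2)}\max\bigl(1,|\bxi-\bbeta|\,e^{\Lambda n}\bigr)^j.
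$$
\end{lemma}

\begin{proof}
The function $\kappa(t)=(-\pi/\cos\pi t)^{(m-1)}/(m-1)!$ has principal parts $(-1)^\nu(t-\nu-\frac12)^{-m}$. By the residue theorem and \eqref{pert}, $L_\bxi$ is integration against a complex measure with three kinds of components:
\begin{itemize}
\item the circles $|t-\nu-\frac12|=\frac14$ for $M\le\nu<x_0n$, with density $\kappa/2\pi i=O(1)$;
\item the line $\operatorname{Re}t=x_0n$, with density $-\kappa/2\pi i=O(e^{-\pi|\operatorname{Im}t|})$;
\item the circles $|t-k|=\frac14$ for $1\le k\le n$, with density $O(|\bxi-\bbeta|)$.
\end{itemize}
For the Abel sums, insert a factor $e^{-\epsilon t}$ and let $\epsilon\to0$. If $x_0=\infty$, the line is absent and the series converge absolutely.

By Heine's formula, $j!\,\Delta_j(\bxi)$ is the $j$-fold integral of
$$
\Pi=\prod_{i<l}(t_i^2-t_l^2)^2\Big/\prod_iD(t_i^2).
$$
Assign each variable to a component. If $h>m$ variables lie on the circle around one half-integer, the term is zero, because $\Pi$ vanishes there to total order $h(h-1)>h(m-1)$. We discard such terms.

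Put $z_i=t_i/n$. Place charges $1$ at the points $z_i^2$, charges $-r/2$ at the points $(k/n)^2$, and a charge $\eta n-j\ge1$ at $-1$. The total charge is $\delta n$. Let $\mathcal E$ be the sum, over ordered pairs of distinct charges, of their product times the logarithm of their distance. Since $|1+z_i^2|\ge1$,
$$
V^{1/2}n^{-2\delta^2n^2}|\Pi|\le e^{\mathcal E+O(n\log n)}\prod_i|1+z_i^2|^{-2}.
$$
Spread each charge uniformly over a circle of radius $n^{-3}$ about it. Interactions of opposite charges do not change, as their discs are disjoint. Interactions of like charges do not decrease, by subharmonicity. The self-energies total $O(n\log n)$. Subtract from the resulting measure the image of $n\sigma$ under $z\mapsto z^2$. The difference $\sigma'$ has mass zero, so $\iint\log|x-x'|\,\d\sigma'\d\sigma'\le0$; see \cite[Lemma~I.1.8]{ST}, to which an inversion reduces the case of unbounded support. Expanding this inequality and using the uniform continuity of $U$, we get
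$$
\mathcal E\le2n\sum_iU(z_i)-rn^2\int_0^1U\,\d x-n^2I(\sigma)+o(n^2).
$$

Multiply $e^{2nU(z_i)}$ by the density of the measure. Up to a factor $e^{\lambda n+o(n)}$, the result is at most $1$ on the line, by \eqref{line}. It is at most $|\bxi-\bbeta|e^{\Lambda n}$ around an integer, and at most $\exp(n(2U(\tau/n)-\lambda)_+)$ around a half-integer $\tau$. Each $\tau$ is used at most $m$ times, which gives a Riemann sum for the last term of $E$. Finally, $|1+z^2|^{-2}\,|\d t|$ has integral $O(n)$ over all the components. It remains to apply Lemma~\ref{lem2}.
\end{proof}

\begin{lemma}\label{lem4}
Let $d=1$, or let $d=2$ and $0\le\delta\le1$. Suppose that $\Lambda>0$, $E+dA<0$ and
$$
\mu>\frac{\eta\Lambda}{|E+dA|}.
$$
Then there is an effective $H_0$ such that $|\bxi-\bbeta|>H^{-\mu}$ whenever $H\ge H_0$ and $\bxi$ is a vector over a field $K\subset\mathbb C$ of degree $d$ with $H_K(\bxi)\le H$.
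\end{lemma}

\begin{proof}
Fix $\epsilon>0$ with $\mu(|E+dA|-3\epsilon)>\eta\Lambda$.

For $d=2$ we need a bound at the conjugate $\bxi'$ of $\bxi$. Apply Lemma~\ref{lem3} with a second test measure, the uniform one of mass $\delta$ on the unit circle. Its potential is $2\delta(\log|z|)_+$ and its energy is $0$. For any abscissa $x_0'>1$, condition \eqref{line} holds with $\lambda'=4\delta\log x_0'$. The corresponding constants are $E'=\lambda'\eta$ and $\Lambda'\le0$. Taking $x_0'$ close to $1$, we get for large $n$
$$
\Phi_n^{-1}|\Delta_j(\bxi')|\le e^{(A+\epsilon)n^2}\max(1,|\bxi'|)^j.
$$

Take the least admissible $n$ with $\eta\log H\le(|E+dA|-3\epsilon)n$. For large $H$ we have $H^{-\mu}\le e^{-\Lambda n}$. Suppose that $|\bxi-\bbeta|\le H^{-\mu}$, and choose $j$ by Lemma~\ref{lem1}. The number $\Phi_n^{-1}\Delta_j(\bxi)$ is a nonzero value of an integer polynomial of degree at most $\eta n$. The product formula and Lemma~\ref{lem3} give
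$$
1\le H^{\eta n}e^{(E+dA+2\epsilon)n^2}\le e^{-\epsilon n^2},
$$
a contradiction.
\end{proof}

Our first test measure ignores the oscillation of the series. Take $b=1$, $\delta=\lambda=0$ and $x_0=\infty$. For a real $c>m$ put $\alpha=\pi m/(2c)$ and $B=1/\sin\alpha$. In the variable $z^2$, the Green function of the plane slit along $[B^2,\infty)$ is
$$
\mathcal G(z,x)=\log\biggl|\frac{\sqrt{B^2-z^2}+\sqrt{B^2-x^2}}{\sqrt{B^2-z^2}-\sqrt{B^2-x^2}}\biggr|.
$$
Write $\one_J$ for Lebesgue measure on an interval $J$, and let $\chi=c\one_{[0,1]}-m\one_{[0,B]}$. Let $\sigma$ be the balayage of $\chi$ onto the slit, minus $\chi$. The balayage has density $O((x-B)^{-1/2})$ near $B$ and $O(x^{-2})$ at infinity. So $\sigma$ is a test measure, with $U(z)=\int\mathcal G(z,x)\,\d\chi(x)$ and $I(\sigma)=-\int U\,\d\chi$.

For $x=B\sin\phi$ in $[0,B]$ put $\psi(x)=\log|\sin(\alpha-\phi)/\sin(\alpha+\phi)|\le0$. Integration by parts, using $c\alpha=\pi m/2$, gives
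\begin{gather*}
U(x)=c\bigl(\mathcal G(x,1)+x\psi(x)\bigr),\qquad U'(x)=c\psi(x),\\
\int_0^xU=c\bigl(x\,\mathcal G(x,1)+\tfrac12(1+x^2)\psi(x)+\phi\cot\alpha\bigr).
\end{gather*}
Thus $U$ decreases from $U(0)=2c\log\cot(\alpha/2)$ to $U(B)=0$. Also $\int_0^1U=c(2\log B+\alpha\cot\alpha)$ and $\int_0^BU=\frac\pi2c\cot\alpha$. Lemma~\ref{lem4} with $d=1$ now yields
\begin{equation}\label{closed}
\mu(m+1,m+r-2)\le\frac{2rc\log\cot(\alpha/2)}{2c(r+2m-c)\log B+c(r+2m-2c)\,\alpha\cot\alpha-A}
\end{equation}
whenever the denominator is positive. Here are the cases we need.
$$
\begin{array}{c|ccccc}
(m,r,c)&(1,13,6)&(1,11,\frac{11}2)&(1,9,5)&(3,17,\frac{45}4)&(m,7m,\frac92m)\\[2pt]\hline
\text{numerator}<&316.31&234.68&165.85&592.33&109.34\,m^2\\
\text{denominator}>&69.10&43.58&23.50&13.99&8.43\,m^2\\
\text{quotient}<&4.58&5.39&7.06&42.4&12.98
\end{array}
$$
If $c=\epsilon r$ with $0<\epsilon<\frac12$ fixed and $r/m\to\infty$, then $A=O(r^2)$ and the right side of \eqref{closed} tends to $1/(1-\epsilon)$. This proves Theorem~\ref{th3}, except for the bound on $\mu(2,4)$.

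\section{Refined settings}\label{s3}

From now on $m=1$. To gain from the factor $e^{-\pi|y|}$, we put part of the test measure on the vertical line. To allow for the error $\bxi-\bbeta$, we put another part among the poles.

Let $\omega_a$ be the semicircle probability measure on $[-a,a]$. Its potential is
$$
S_a(z)=\int\log|z-x|\,\d\omega_a(x)=\operatorname{Re}\Bigl(\log\frac Z2+\frac{a^2}{2Z^2}\Bigr),
$$
where $Z=z+\sqrt{z^2-a^2}$ and $|Z|\ge a$. For real $x$ we have $S_a(x)\le\log(a/2)-\frac12+x^2/a^2$, with equality on $[-a,a]$. Take $\sigma=\sigma_0+\sigma_1$, where
$$
\sigma_0=\one_{[0,x_0]}-\one_{[0,b]}-\tfrac r2\one_{[0,1]},\qquad\sigma_1=w\,\omega_\ell^*+v\,\omega_a,
$$
and $\omega_\ell^*$ is the image of $\omega_\ell$ under $y\mapsto x_0+iy$. We use $a=0.65$ and three sets of parameters.
$$
\begin{array}{c|ccc|cccc}
&r&b&\delta&x_0&w&\ell&v\\\hline
\mathrm{I}&13&1&-0.5&4&1.5&1.92&1.5\\
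\mathrm{II}&13&0.7&0.4&5&2.6&3&0\\
\mathrm{III}&5&1&0.4&2.5&1.4&1.52&0
\end{array}
$$
Let now $\chi=\one_{[-b,b]}+\frac r2\one_{[-1,1]}-2v\omega_a$. This is an even positive measure on $[-1,1]$, of mass $|\chi|=r+2b-2v$, and
$$
U(z)=\int_{-x_0}^{x_0}\log|z-x|\,\d x-\int\log|z-x|\,\d\chi(x)+w\sum_\pm S_\ell\bigl(i(z\pm x_0)\bigr).
$$
With $C=4x_0^2+\ell^2/4$, each set of parameters satisfies
\begin{equation}\label{cond}
|\chi|\,x_0^2\ge wC,\qquad x_0+1\ge2w,\qquad\frac{4|\chi|+2x_0-w}{4x_0^2}\ge\frac{2w}{\ell^2}.
\end{equation}
For $x\ge0$ put $T(x)=S_\ell(ix)$. Then $T'(x)=2/(x+\sqrt{x^2+\ell^2})$ and $0\le-T''(x)\le\min(2/\ell^2,1/x^2)$. For $y\ge0$ define
\begin{multline*}
F(y)=2wS_\ell(y)+w\log(C+y^2)+\int_0^{2x_0}\log(x^2+y^2)\,\d x-\pi y\\
-\int\log\bigl((x_0-x)^2+y^2\bigr)\,\d\chi(x).
\end{multline*}
Finally, set $\lambda=F(0)$ and
$$
\rho=2x_0\exp\biggl(1-\int\frac{\d\chi(x)}{x_0-x}+wT'(2x_0)-\frac{2w}\ell\biggr).
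$$

\begin{lemma}\label{lem5}
Suppose that $F(\ell)\le\lambda-w/200$, $\ell F'(\ell)\le2w/3$, $\lambda-2U(x_0)\le0.001$ and $\rho<1$. Then \eqref{line} holds, $\Lambda=2U(0)-\lambda$, and
$$
E\le I(\sigma_0)-I_1+\lambda(w+v)+\tfrac12(\rho+0.001)^2,
$$
where
\begin{multline*}
I_1=w^2\Bigl(\log(\ell x_0)-\frac14+\frac{\ell^2}{16x_0^2}-\frac{5\ell^4}{512x_0^4}\Bigr)\\
+2wv\Bigl(2T(x_0)-\frac{a^2}{4(x_0-a)^2}\Bigr)+v^2\Bigl(2\log\frac a2-\frac12\Bigr).
\end{multline*}
\end{lemma}

\begin{proof}
\emph{The line.} Jensen's inequality, applied to $S_\ell(i(z+x_0))$, gives $2U(x_0\pm iy)-\pi y\le F(y)$. Write $F(y)=2wS_\ell(y)+\Psi(y^2)$. Then
$$
\Psi'(Y)=\frac w{C+Y}-\int\frac{\d\chi(x)}{(x_0-x)^2+Y}-\int_{2x_0}^\infty\frac{\d x}{x^2+Y}.
$$
On the support of $\chi$ we have $(x_0-x)^2\le C$, and $\int(x_0-x)^2\,\d\chi\ge wC$ by \eqref{cond}. Differentiating, we see that $\Psi'(Y)$ increases and $Y\Psi'(Y)$ decreases. Hence $F$ is convex in $y^2$ on $[0,\ell]$, and $F\le\lambda$ there. For $y=\ell\cosh\phi$ we get
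$$
yF'(y)\le\ell F'(\ell)-2w(1-e^{-2\phi})\le2w\bigl(e^{-2\phi}-\tfrac23\bigr).
$$
So $F(y)-F(\ell)\le2w\int_0^\infty(e^{-2\phi}-\frac23)_+\,\phi\,\d\phi<w/200$. This proves \eqref{line}.

\emph{The poles.} Let $0\le x\le1$. By concavity, $T(x_0+x)+T(x_0-x)$ decreases in $x$. The function $\int_{-c}^c\log|x-x'|\,\d x'$ increases for $x\ge0$, and for $x\le c$ it exceeds its value at $0$ by $\sum_{i\ge1}c^{1-2i}x^{2i}/(i(2i-1))$. If $v=0$, it follows that $U$ decreases on $[0,1]$. In case I it follows that
$$
U(x)-U(0)\le\bigl(2v/a^2+1/x_0-7.5\bigr)x^2\le0.
$$
In all cases $\Lambda=2U(0)-\lambda$.

\emph{The half-integers.} On $(1,x_0)$ the derivative of $U'(x)+\log(x_0-x)$ is at least
$$
\frac1{x_0+x}-\frac w{(x_0+x)^2}+\frac{|\chi|}{x^2}-\frac{2w}{\ell^2},
$$
which is nonnegative by \eqref{cond}. The limit of that function at $x_0$ is $\log\rho-1$. Integrating, we obtain
$$
\lambda-2U(x_0-h)\le0.001+2h\log(\rho/h)\qquad\text{for } 0<h\le x_0-1.
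$$
The right side is positive only up to its zero $h_1\le\rho+0.0005$, and its integral up to there is $\frac12h_1(h_1+0.001)$. In particular $2U(1)\ge\lambda$, and so $2U\ge\lambda$ on $[b,1]$ in case II. Therefore
$$
\int_b^{x_0}(\lambda-2U)_+\,\d x\le\tfrac12(\rho+0.001)^2.
$$

\emph{The energy.} Since $\eta=x_0-b+w+v$ and $2\int U\,\d\sigma_0-I(\sigma)=I(\sigma_0)-I(\sigma_1)$, we have
$$
E=I(\sigma_0)-I(\sigma_1)+\lambda(w+v)+\int_b^{x_0}(\lambda-2U)_+\,\d x.
$$
It remains to show that $I(\sigma_1)\ge I_1$. The measure $\omega_a$ has second and fourth moments $a^2/4$ and $a^4/8$, and $\int S_a\,\d\omega_a=\log(a/2)-\frac14$. This gives the term with $v^2$. For the term with $w^2$, apply $\log(1+x)\ge x-x^2/2$ to $\frac12\log(4x_0^2+(y+y')^2)$. For the mixed term use $T(x_0+x)+T(x_0-x)\ge2T(x_0)-x^2/(x_0-a)^2$, valid for $|x|\le a$.
\end{proof}

\begin{proof}[Proof of Theorems \textup{\ref{th1}--\ref{th3}}]
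All quantities in Lemma~\ref{lem5} are values of elementary functions. They are computed from
\begin{align*}
\int_0^c\log(x^2+y^2)\,\d x&=c\log(c^2+y^2)-2c+2y\arctan(c/y),\\
\int_0^c\!\!\int_0^{c'}\log|x^2-x'^2|\,\d x'\,\d x
&=\tfrac12(c+c')^2\log(c+c')\\
&\qquad-\tfrac12(c-c')^2\log|c-c'|-3cc'.
\end{align*}
After rounding, the values are as follows.
$$
\begin{array}{c|rrr}
&\mathrm{I}&\mathrm{II}&\mathrm{III}\\\hline
\lambda&-11.0641&-8.5757&-3.9709\\
F(\ell)-\lambda&-0.0124&-0.0176&-0.0095\\
\ell F'(\ell)&0.56&1.31&0.87\\
\rho&0.253&0.335&0.146\\
I(\sigma_0)&-119.8421&-134.4929&-16.4191\\
I_1&10.5528&16.7600&2.1693\\
U(0)&17.4593&29.5784&9.2660\\
A&94.2469&86.1467&22.1533
\end{array}
$$
In each case $\lambda-2U(x_0)=w\log C-2wT(2x_0)<0.001$. So Lemma~\ref{lem5} applies, and we can use Lemma~\ref{lem4}.

In case III we have $\eta=2.9$, $E<-24.135$ and $\Lambda<22.51$. Hence
$$
\mu(2,4)<\frac{2.9\cdot22.51}{24.135-22.154}<33,
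$$
which completes the proof of Theorem~\ref{th3}.

In case II we have $\eta=6.9$, $E<-173.49$ and $\Lambda<67.74$. Theorem~\ref{th2} follows on taking $d=2$, because
$$
\frac{\eta\Lambda}{|E+2A|}<\frac{6.9\cdot67.74}{173.49-172.30}<400.
$$

In case I we have $\eta=6$, $E<-163.55$ and $\Lambda<45.99$, so that
$$
\frac{\eta\Lambda}{|E+A|}<\frac{6\cdot45.99}{163.55-94.25}<3.99.
$$
Let $p_i$ be the integer nearest to $q\beta(2i)$. Then $0\le p_i\le q$, so the vector $(p_1/q,\dots,p_6/q)$ has height at most $q$. Lemma~\ref{lem4} with $d=1$ and $H=q$ gives $\max_i|\beta(2i)-p_i/q|>q^{-3.99}$ for all $q$ beyond an effective bound. This is Theorem~\ref{th1}.
\end{proof}

\end{document}
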